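\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A simple pair of sober dcpo's with a non-sober product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Miao, Xi, Jia, Li and Zhao that the product of two sober dcpo's can fail to be sober in the Scott topology. A variant of the construction also shows, as He first proved, that the two factors can be complete lattices.
\end{abstract}

\maketitle

\section{Introduction}

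Sober spaces are the spaces that can be recovered from their lattices of open sets, which gives them a central place in Stone duality and in domain theory \cite{gierz,goubault}. Every continuous dcpo is sober in its Scott topology. Peter Johnstone showed that an arbitrary dcpo need not be \cite{johnstone}, and John Isbell showed that even a complete lattice need not be \cite{isbell}.

Topological products preserve sobriety. The Scott topology of a product of two dcpo's, however, may be strictly finer than the product of the Scott topologies, so it is natural to ask whether a product of two sober dcpo's is sober. This question, recorded by Xu and Zhao \cite{xuzhao}, was answered negatively by Miao, Xi, Jia, Li and Zhao \cite[Theorem 4.11]{mxjlz}. Their two factors share a base poset defined by four relations and a coding of finite words by integers. Each factor has its own sobriety proof, and a long case analysis shows that the irreducible set in the product is closed. Zhengmao He \cite{he} then obtained complete lattices, and even co-frames, by passing to the lattices of Scott closed sets of these same factors. We know of no example independent of theirs.

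The purpose of this paper is to give a much simpler example. We keep the plan of \cite{mxjlz}: start from a common base divided into levels, attach two different families of chains leading to a new top element, and consider the lower set generated by the diagonal. Two changes remove the case analysis. First, we prescribe some sequences in a set, with unique limits, and give each sequence a chain of its own. The lower set of the diagonal is then closed because limits are unique. Second, every convergent sequence of the base lies exactly one level above its limit. This forces a non-principal irreducible closed set to meet \emph{all} sufficiently high levels. So one factor can use the even levels, the other can use the odd levels, and one argument proves both sober.

Some further ingredients are borrowed. Placing a chain under a sequence of points goes back to Johnstone \cite{johnstone}; compare also the dcpo models of Zhao and Xi \cite{zhaoxi}. Irreducible spaces with unique sequential limits are known in general topology, see van Douwen \cite{vandouwen}. Playing the columns of $\N\times\N$ against the graphs of functions is a folklore diagonal argument, and maximal almost disjoint families are a standard tool for such spaces. No result of these papers is assumed.

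The proof is complete at the end of Section~\ref{sec:main}. Section~\ref{sec:lattice} is a supplement that treats complete lattices.

\section{Preliminaries}

We fix notation, following \cite{gierz}, and prove two elementary facts. Throughout, $\N=\{0,1,2,\dots\}$.

For a subset $A$ of a poset, $\da A$ and $\ua A$ are the lower and upper sets generated by $A$, and $\max A$ is the set of maximal elements of $A$. A \emph{dcpo} is a poset in which all directed subsets have suprema. A directed set is \emph{non-trivial} if it has no greatest element, or equivalently no maximal element. A subset of a dcpo $P$ is \emph{Scott closed} if it is a lower set containing the suprema of its non-trivial directed subsets. These are the closed sets of the \emph{Scott space} $\Sigma P$. By Zorn's lemma, $C=\da\max C$ for every Scott closed set $C$.

A nonempty subset of a space is \emph{irreducible} if, whenever it is covered by two closed sets, it is contained in one of them. Equivalently, if two open sets meet it, then so does their intersection. Closures of irreducible sets are irreducible. Since the closure of a point $p$ in $\Sigma P$ is $\da p$, the space $\Sigma P$ is \emph{sober} exactly when each irreducible Scott closed set has a greatest element.

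The first fact is the argument of Claim~1 in \cite[Lemma 4.8]{mxjlz}, and the second is standard.

\begin{lemma}\label{maximal}
Let $C$ be an irreducible Scott closed subset of a dcpo, with no greatest element. Suppose that the supremum of each non-trivial directed subset of $C$ lies in $\max C$. Then every $c\in\max C$ is the supremum of a non-trivial directed subset of $\da(\max C\setminus\{c\})$.
\end{lemma}

\begin{proof}
Put $R=\da(\max C\setminus\{c\})$. Then $C$ is the union of its proper subsets $\da c$ and $R$, so $R$ is not closed. Hence $\sup D\notin R$ for some non-trivial directed $D\subseteq R$. Now $\sup D\in\max C$, and $c$ is the only element of $\max C$ outside $R$.
\end{proof}

\begin{lemma}\label{separate}
Let $P,Q$ be dcpo's. A lower set $A\subseteq P\times Q$ is Scott closed if it contains the suprema of its directed subsets of the forms $D\times\{q\}$ and $\{p\}\times E$.
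\end{lemma}

\begin{proof}
Let $F\subseteq A$ be directed, with projections $D$ and $E$. Then $D\times E\subseteq\da F\subseteq A$. So $(\sup D,q)\in A$ for all $q\in E$, and therefore $\sup F=(\sup D,\sup E)\in A$.
\end{proof}

\section{Sober dcpo's whose product is not sober}\label{sec:main}

We first describe a set with some distinguished sequences (Example~\ref{X}), and turn it into dcpo's $P_1$ and $P_2$ (Example~\ref{P}). We then show that both are sober (Lemma~\ref{sober}) and that their product is not (Theorem~\ref{main}).

\begin{example}\label{X}
Let $X_0$ be a one-point set, and let
\[
X_{n+1}=X_n\times X_n\times\N\times\N .
\]
Let $X$ be the disjoint union of the \emph{levels} $X_n$, and let $\top$ be a point outside $X$. We single out four \emph{kinds} of sequences $s\colon\N\to X$, and assign to each such sequence a formal limit $\lim s\in X\cup\{\top\}$.
\begin{itemize}
\item A \emph{column} has the form $s(k)=(x,y,j,k)$, for fixed $x,y$ in a common level and fixed $j\in\N$. Its limit is $x$.
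\item A \emph{graph} has the form $s(k)=(x,y,k,f(k))$, for fixed $x,y$ in a common level and a fixed map $f\colon\N\to\N$. Its limit is $y$.
\item An \emph{even ladder} is any sequence with $s(k)\in X_{m+2k}$ for all $k$, where $m$ is a fixed even number. Its limit is $\top$.
\item An \emph{odd ladder} is defined likewise, with $m$ odd. Its limit is also $\top$.
\end{itemize}
All these sequences are injective. A column or graph with limit in $X_n$ has all its terms in $X_{n+1}$.
\end{example}

\begin{lemma}\label{unique}
If two of these sequences share infinitely many terms, then they are of the same kind and have the same limit.
\end{lemma}

\begin{proof}
A ladder meets each level at most once, so it shares at most one term with a column or a graph. An even ladder and an odd ladder share no term. A column and a graph share at most one term, as the third coordinate shows. Finally, within each kind the limit is determined by any single term.
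\end{proof}

Call $U\subseteq X$ \emph{absorbing} if every column or graph whose limit is in $U$ has a term in $U$.

\begin{lemma}\label{absorbing}
Any two nonempty absorbing sets intersect.
\end{lemma}

\begin{proof}
Let $U,V$ be absorbing, and suppose that $x\in U\cap X_n$ and $y\in V\cap X_n$. For each $j$, the column $k\mapsto(x,y,j,k)$ has a term $(x,y,j,f(j))$ in $U$. These terms form a graph with limit $y$, so one of them is in $V$. Thus, if $U$ and $V$ both meet $X_n$, then $U\cap V$ meets $X_{n+1}$.

The case $U=V$ shows that a nonempty absorbing set meets all but finitely many levels. So any two such sets meet a common level, and hence meet each other.
\end{proof}

\begin{example}\label{P}
Let $S_1$ consist of all columns, graphs and even ladders, and let $S_2$ consist of all columns, graphs and odd ladders. For $i=1,2$, let $P_i$ be the disjoint union
\[
P_i=(S_i\times\N)\cup X\cup\{\top\}.
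\]
Order $P_i$ by setting $\ua\top=\{\top\}$, $\ua x=\{x,\top\}$ for $x\in X$, and
\[
\ua(s,k)=\{(s,l):l\ge k\}\cup\{s(l):l\ge k\}\cup\{\lim s,\top\}.
\]
So each $s\in S_i$ has its own chain $\{s\}\times\N$, lying below $\lim s$, whose $k$-th element is also below the terms $s(k),s(k+1),\dots$. This is clearly a partial order.
\end{example}

\begin{proposition}\label{dcpo}
Every non-trivial directed subset $D$ of $P_i$ is an infinite subset of some chain $\{s\}\times\N$, and $\sup D=\lim s$. In particular, $P_i$ is a dcpo.
\end{proposition}

\begin{proof}
Since $D$ has no maximal element, it does not contain $\top$, and hence it contains no point of $X$. Two elements of different chains have no common upper bound in $S_i\times\N$. So $D$ is an infinite subset of one chain $\{s\}\times\N$. As $s$ is injective, the only upper bounds of $D$ are $\lim s$ and $\top$.
\end{proof}

\begin{lemma}\label{sober}
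$\Sigma P_1$ and $\Sigma P_2$ are sober.
\end{lemma}

\begin{proof}
Suppose that $C\subseteq P_i$ is irreducible and Scott closed, and has no greatest element. Then $\top\notin C$, so $C\cap X\subseteq\max C$. By Proposition~\ref{dcpo}, every non-trivial directed subset of $C$ has its supremum in $C\cap X$. Thus Lemma~\ref{maximal} applies.

Let $c\in\max C$. By Lemma~\ref{maximal} and Proposition~\ref{dcpo}, there are $s\in S_i$ and $d\in\max C\setminus\{c\}$ with $c=\lim s$ and $(s,0)\le d$. Since $c\ne\top$, the sequence $s$ is a column or a graph, and $c\in X_n$ for some $n$. The element $d$ is neither $\top$ nor $\lim s$, and it is not of the form $(s,l)$, because $(s,l)<c$. So $d$ is a term of $s$, and $d\in X_{n+1}$.

Repeating this step with $d$ in place of $c$, we see that $C$ meets every level from $X_n$ on. Hence $C$ contains all the terms of some ladder $t\in S_i$. Since $(t,k)\le t(k)$, it contains the chain $\{t\}\times\N$, and therefore its supremum $\top$. This is a contradiction.
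\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
The dcpo's $P_1$ and $P_2$ are sober, but $\Sigma(P_1\times P_2)$ is not sober.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{sober}. For the second, let
\[
A=\da\{(x,x):x\in X\}\subseteq P_1\times P_2 .
\]
The only upper bound of $A$ is $(\top,\top)$, which is not in $A$. So it is enough to prove the following two claims.

\smallskip
\textbf{Claim 1}: $A$ is irreducible.

For a Scott open set $W\subseteq P_1\times P_2$, put $W'=\{x\in X:(x,x)\in W\}$. Since $W$ is an upper set, it meets $A$ if and only if $W'\ne\emptyset$. Let $s$ be a column or graph with $\lim s\in W'$. The pairs $((s,k),(s,k))$ form a chain with supremum $(\lim s,\lim s)\in W$. So one of them lies in $W$, and the corresponding term $s(k)$ lies in $W'$. Thus $W'$ is absorbing. If two open sets $V,W$ meet $A$, then $(V\cap W)'=V'\cap W'$ is nonempty by Lemma~\ref{absorbing}, so $V\cap W$ meets $A$.

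\smallskip
\textbf{Claim 2}: $A$ is Scott closed.

Let $s\in S_1$ and $q\in P_2$ satisfy $((s,k),q)\in A$ for all $k$. By Lemma~\ref{separate}, Proposition~\ref{dcpo} and symmetry, it suffices to show that $(\lim s,q)\in A$.

For each $k$, choose $x_k\in X$ with $((s,k),q)\le(x_k,x_k)$. If some $x_k$ equals $\lim s$, we are done. Otherwise each $x_k$ is a term $s(l)$ with $l\ge k$, so $q$ lies below infinitely many terms of $s$. Then $q=(t,j)$ for some $t\in S_2$ and $j\in\N$, and $s$ and $t$ share infinitely many terms. By Lemma~\ref{unique}, they have the same kind and the same limit. As $s\in S_1$ and $t\in S_2$, they are not ladders. So their common limit is a point $x\in X$, and $(\lim s,q)\le(x,x)$.
\end{proof}

\begin{remark}
A full reflective subcategory that is closed under isomorphisms is closed under products. So we recover the consequence drawn in \cite{mxjlz}: sober dcpo's do not form a reflective subcategory of the category of dcpo's and Scott continuous maps.
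\end{remark}

\section{Sober complete lattices whose product is not sober}\label{sec:lattice}

In this section, we adapt the example to complete lattices. We thin out the sequences so that any two share only finitely many terms, and represent elements by subsets of $X$.

\begin{example}\label{L}
Give each subsequence of a sequence $s\in S_1\cup S_2$ the kind and the limit of $s$. By Lemma~\ref{unique}, these do not depend on the choice of $s$. By Zorn's lemma, there is a family $\mathcal A$ of such subsequences, maximal subject to distinct members sharing only finitely many terms. Maximality and Lemma~\ref{unique} give the following property.
\begin{itemize}
\item[$(*)$] Every $s\in S_1\cup S_2$ shares infinitely many terms with some $a\in\mathcal A$ of the same kind and with the same limit.
\end{itemize}
Let $\mathcal A_i$ consist of the members of $\mathcal A$ whose kind occurs in $S_i$. For $a\in\mathcal A$, put $\lambda(a)=\{\lim a\}\cap X$, and define the \emph{tails} of $a$ by
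\[
T(a,k)=\lambda(a)\cup\{a(l):l\ge k\}\qquad(k\in\N).
\]
Let $L_i$ consist of $X$, all finite subsets of $X$, and all tails of members of $\mathcal A_i$. Order $L_i$ by reverse inclusion, so that $\emptyset$ is its top element.
\end{example}

\begin{proposition}\label{lattice}
$L_i$ is a complete lattice. Every non-trivial directed subset $D$ of $L_i$ consists of infinitely many tails of one $a\in\mathcal A_i$, possibly together with $X$, and $\sup D=\lambda(a)$.
\end{proposition}

\begin{proof}
Consider a nonempty subfamily of $L_i\setminus\{X\}$. If it contains a finite set, or tails of two distinct sequences, then its intersection is finite. Otherwise it consists of tails of one $a$, and its intersection is a tail or $\lambda(a)$. So $L_i$ is a complete lattice whose suprema are intersections.

The set $D$ has no finite member, since one of least size would be maximal in $D$. Tails of distinct sequences have only finite sets as common upper bounds, so all tails in $D$ belong to one $a$. There are infinitely many of them, and their intersection is $\lambda(a)$.
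\end{proof}

\begin{lemma}\label{Lsober}
$\Sigma L_1$ and $\Sigma L_2$ are sober.
\end{lemma}

\begin{proof}
Suppose that $C\subseteq L_i$ is irreducible and Scott closed, and has no greatest element. Then $\emptyset\notin C$, so singletons in $C$ are maximal in $C$. By Proposition~\ref{lattice}, Lemma~\ref{maximal} applies. It shows that each $c\in\max C$ is a singleton $\{\lim a\}$, where some tail of $a$ includes another element $d$ of $\max C$. As $d$ is a singleton too, it consists of a term of $a$, which lies one level above $\lim a$.

Repeating this step, we obtain a ladder $t\in S_i$ with $\{t(k)\}\in C$ for all $k$. Choose $b\in\mathcal A_i$ for $t$ by $(*)$. Every tail of $b$ contains a term of $t$, and so belongs to $C$. Hence $\emptyset=\lambda(b)\in C$, a contradiction.
\end{proof}

\begin{theorem}\label{Lmain}
The complete lattices $L_1$ and $L_2$ are sober, but $\Sigma(L_1\times L_2)$ is not sober.
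\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{Lsober}. Let $\Delta=\{(\{x\},\{x\}):x\in X\}$ and
\[
B=\{(H,K)\in L_1\times L_2:H\cap K\ne\emptyset\}\cup\{(\emptyset,X),(X,\emptyset)\}.
\]
Then $B$ is a lower set containing $\Delta$, and it omits $(\emptyset,\emptyset)$, the only upper bound of $\Delta$. By the two claims below, the closure of $\Delta$ is an irreducible closed subset of $B$, and so it has no greatest element.

\smallskip
\textbf{Claim 1}: $\Delta$ is irreducible.

By Lemma~\ref{absorbing}, it suffices to check that $W'=\{x:(\{x\},\{x\})\in W\}$ is absorbing for each Scott open $W$. Let $s$ be a column or graph with $\lim s\in W'$, and choose $a$ for $s$ by $(*)$. Then $(T(a,k),T(a,k))\in W$ for some $k$. So $a(l)\in W'$ for all $l\ge k$, and one of these points is a term of $s$.

\smallskip
\textbf{Claim 2}: $B$ is Scott closed.

Let $a\in\mathcal A_1$ and $K\in L_2$, and suppose that every tail of $a$ meets $K$. By Lemma~\ref{separate}, Proposition~\ref{lattice} and symmetry, it suffices to show that $(\lambda(a),K)\in B$. This is clear if $K=X$ or if $K$ meets $\lambda(a)$. Otherwise $K$ contains infinitely many terms of $a$, so it is a tail of $a$ itself, and $a\in\mathcal A_1\cap\mathcal A_2$. But then $\emptyset\ne\lambda(a)\subseteq K$, a contradiction.
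\end{proof}

\section{Conclusion}

We have reproved the main theorem of \cite{mxjlz} from two elementary properties of a family of sequences: limits are unique, and any two nonempty absorbing sets meet. The same properties give a pair of sober complete lattices with a non-sober product, although they do not recover the additional co-frame property obtained in \cite{he}. Like the factors in \cite{mxjlz}, our dcpo's $P_1$ and $P_2$ are uncountable, and the construction does not decide whether two countable sober dcpo's can have a non-sober product.

\end{document}
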